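\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calW}{\mathcal{W}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\ini}{in}

\title{A converse to Gale duality for complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

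\begin{document}

\begin{abstract}
Bihan and Sottile showed that Gale dual systems of Laurent polynomials and of master functions define isomorphic schemes. We prove converses when either the coefficients or the exponents are general. For a very general complete intersection of dimension at least two with any full-dimensional support, we find the least dimension of a hyperplane complement in which master functions cut it out. For primitive supports only the Gale dual attains this dimension. For weights in a set of density one and arbitrary irreducible arrangements, every birational map between smooth master function complete intersections of dimension at least two extends to isomorphisms of both the hyperplane complements and the tori. Both theorems hold for curves under additional hypotheses.
\end{abstract}
\maketitle

\section*{Introduction}

Fix positive integers $l,m,n$ and put $N=l+m+n$. Laurent polynomials $f_1,\dots,f_n$ with exponents in $\calW=\{0,w_1,\dots,w_N\}\subset\Z^{m+n}$ define a complete intersection with support $\calW$ if their zero scheme in $(\C^\times)^{m+n}$ has pure dimension $m$. Affine functions $p_1,\dots,p_N$ on $\C^{l+m}$ define an arrangement $\calA$ with complement $M_\calA$, and the Laurent monomials $p^\beta$ are its master functions. Equations
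\[
  p^{\beta_1}\ =\ \dotsb\ =\ p^{\beta_l}\ =\ 1
\]
define a master function complete intersection if their solution scheme in $M_\calA$ has pure dimension $m$.

Suppose that $\calW$ is primitive, that is, it generates $\Z^{m+n}$. The two systems are Gale dual if the weights $\beta_j$ are a basis of the integer relations among the $w_i$, and the coefficient vectors of the $f_j$ are a basis of the linear relations among $1,p_1,\dots,p_N$. Bihan and Sottile~\cite{BS08} proved that Gale dual systems define isomorphic schemes. We strengthen this implication to an equivalence in two situations.

In Section~1 the support is arbitrary and the coefficients are very general. Let $r$ be the least number of generators of $\Z^{m+n}/\Z\calW$. For $m\ge2$, Theorem~\ref{T:opt} shows that the least dimension of a hyperplane complement in which master functions cut out the complete intersection is exactly $l+m+r$. When $r=0$, the Gale dual is the only presentation of that dimension, and this remains true for every curve that is not rational.

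In Sections~2 and~3 the coefficients are arbitrary and the weights are general. Our main result, Theorem~\ref{T:main}, says that the function field then determines the whole Gale dual pair. Every birational map between two such smooth complete intersections extends to an isomorphism of the hyperplane complements and to an isomorphism of the tori. This holds for all irreducible arrangements if $m\ge2$, and for all arrangements in general position if $m=1$. Section~4 shows that it applies to a set of weights of density one, which does not depend on the arrangement. For those weights and for arrangements in general position, two smooth systems are birational if and only if they are Gale dual, up to a change of coordinates.

Gale duality has mostly been used to bound real solutions and multiplicities~\cite{BS07,BDF,Bi}, and it was extended to dense fewnomials in~\cite{RSS}. The root count and Euler characteristic formulas of~\cite{BS08} have been extended to special coefficient matrices~\cite{Es,KKS}. We know of no earlier converse. The closest results are those of Castryck and Cools~\cite{CC}, who recover the interior Newton polygon from the abstract curve for certain polygons, and of Draisma, Kahle, and Wiersig~\cite{DKW}, who find the shortest polynomials vanishing on a very general linear space. Our proofs rest on determining units, a problem studied algorithmically for curves in~\cite{CVZ}.

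We do not know whether Theorem~\ref{T:main} holds for curves in arbitrary irreducible arrangements, or for all primitive weights outside a finite union of hypersurfaces.

\section{The optimality of Gale duality}

\subsection{Master function models}

A \emph{model of dimension $d'$} of a scheme $X$ is an isomorphism of $X$ with a subscheme of a hyperplane complement in $\C^{d'}$ defined by any number of equations $p^\beta=c$, where $c\in\C^\times$. Let $\calW=\{w_0=0,w_1,\dots,w_N\}$ span $\R^{m+n}$, and let $r$ be the least number of generators of $\Z^{m+n}/\Z\calW$. When $r=0$, the theorem of~\cite{BS08} says that the equations $p_i(y)=x^{w_i}$ make the Gale dual system a model of dimension $l+m$.

\begin{theorem}\label{T:opt}
Let $X$ be a nonempty complete intersection with support $\calW$.
\begin{enumerate}
\item $X$ has a model of dimension $l+m+r$ defined by $l+r$ equations.
\end{enumerate}
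Suppose that the coefficients are very general. Suppose also that either $m\ge2$, or else $m=1$, $r=0$, and $X$ is not a rational curve.
\begin{enumerate}\setcounter{enumi}{1}
\item Every model of $X$ has dimension at least $l+m+r$.
\item If $r=0$, every model of dimension $l+m$ is carried to the Gale dual by a projective transformation which identifies the two hyperplane complements.
\end{enumerate}
\end{theorem}

Rational curves must be excluded, since they are themselves hyperplane complements in $\C^1$.

Very general means outside a countable union of hypersurfaces. In particular the coefficients are algebraically independent over $\Q$. Thus a constructible condition on $f_j$, defined over the field generated by the coefficients of $f_1,\dots,f_{j-1}$, holds for general $f_j$ once it holds for ours.

Let $X_j$ be defined by $f_1=\dots=f_j=0$. It is smooth and irreducible by Bertini's theorem. For a quasi-finite map from a smooth variety $Z$ to projective space, the inclusion of the preimage of a general hyperplane is an isomorphism on $\pi_i$ for $i<\dim Z-1$ \cite[Part~II, \S1.2]{GM}. So $X_j$ has the same $H^1$ as the torus when $\dim X_j\ge2$. A unit $u$ is determined up to a scalar by the class of $d\log u$, and therefore
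\begin{equation}\label{E:units}
 \text{if $\dim X_j\ge2$, every unit on $X_j$ is a scalar multiple of a monomial.}
\end{equation}

\subsection{Short polynomials and units}

Let $V_j\subset\calO(X_j)$ be the span of the monomials $x^w$ for $w\in\calW$. For linear spaces, the next lemma is Proposition~2.1 of~\cite{DKW}, whose proof also uses an incidence variety and Bertini's theorem.

\begin{lemma}\label{L:short}
Let $0\le j\le n$.
\begin{enumerate}
\item[(a)] Any $N+1-j$ distinct monomials are linearly independent on $X_j$. In particular $\dim V_j=N+1-j$.
\item[(b)] If $N+2-j$ distinct monomials are dependent on $X_j$, their exponents lie in a translate of $\calW$.
\item[(c)] If $x^a\in V_j$, then $a\in\calW$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $j$, the case $j=0$ being clear. Suppose that $t\le N+2-j$ monomials are dependent on $X_j$. They are independent on $Z=X_{j-1}$, where they span a space $V'$. Put $V=V_{j-1}$, which has dimension $N+2-j\ge4$.

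Consider the pairs $(f,g)\in\P(V)\times\P(V')$ such that the divisor of $f$ on $Z$ is prime and $g$ vanishes on it. Some component of this constructible set dominates $\P(V)$. Its fibers over $\P(V')$ are countable by~\eqref{E:units}, hence finite. So $t=N+2-j$, which proves (a), and the component also dominates $\P(V')$.

The divisors of $V'$ thus have components moving in a family of dimension more than one, so $V'$ is not composed with a pencil. By Bertini's theorem a general $g$ has a prime divisor, and then $g=cx^af$ by~\eqref{E:units}. There are only countably many $a$, so $V'=x^aV$ for one of them. Now (c) for $j-1$ gives (b).

For (c), choose a linear form $\ell$ which is injective on $\Z^{m+n}$. Take a subset $\calW_0\subset\calW$ of size $N+1-j$ containing the points where $\ell$ is largest and smallest. If $x^a\in V_j$ and $a\notin\calW_0$, then (a) and (b) give $\calW_0\cup\{a\}\subset b+\calW$ for some $b$. Comparing extreme values of $\ell$ shows that $b=0$.
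\end{proof}

\begin{lemma}\label{L:curveunits}
If $m=1$, $r=0$, and $X$ is not rational, then every unit on $X$ is a scalar multiple of a monomial.
\end{lemma}

\begin{proof}
The space $V=V_{n-1}$ embeds $Z=X_{n-1}$ as a locally closed surface spanning $\P^{l+2}$. We claim that the $f\in\P(V)$ whose divisor on $Z$ is reducible or nonreduced form a set of codimension at least two. For nonreduced divisors this holds because the conormal variety of $Z$ has dimension $l+1$.

For reducible divisors we use the Kronecker--Castelnuovo theorem~\cite{Ca}: an irreducible surface in $\P^3$ with a two-dimensional family of reducible plane sections is ruled by lines or is a projection of the Veronese surface. If the claim failed, this would apply to a general projection of $Z$. In the Veronese case $X$ is rational. In the ruled case $X$ is birational to the base of the ruling. This base is rational, because $H^1(Z)$ is spanned by the $d\log x_i$, so that a smooth projective model of $Z$ has $H^1=0$. This proves the claim.

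Let $x_0\in X$ be very general and let $H\subset\P(V)$ be the hyperplane $f(x_0)=0$. The claim holds in $H$ as well. Moreover $f_n$ is a generic point of $H$ over an algebraically closed field $K$ of definition of $Z$ and $x_0$. Let $u$ be a unit on $X$ with $u(x_0)=1$. It is determined by its orders at the punctures, so it is defined over a finite Galois extension of $K(H)$. Let $u_1,\dots,u_e$ be its conjugates. The coefficients of $\Psi(Y)=\prod(Y-u_i)$ are rational functions on
\[
 I\ =\ \{(x,f)\in(Z\smallsetminus\{x_0\})\times H \mid f(x)=0\},
\]
regular on the generic fiber over $H$.

Take a discrete valuation ring of the Galois extension lying over a prime divisor of $H$. The family of curves over this ring has integral special fiber, so it is normal, and $u_i$ is a unit times a power of the uniformizer. The power is zero since $u_i(x_0)=1$. Hence the coefficients of $\Psi$ are regular on $I$, and its constant term is a unit. As $I$ is a projective bundle over $Z\smallsetminus\{x_0\}$, we get $\Psi\in\calO(Z)[Y]$.

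An irreducible factor of $\Psi$ having $u$ as a root on $X$ defines a finite cover of $Z$. Projection from $x_0$ is generically finite on $Z$, so by Bertini's theorem the preimage of $X$ in this cover is irreducible and generically reduced. It has a section over $X$, so the factor is linear. Thus $u$ extends to a unit on $Z$, and~\eqref{E:units} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:opt}]
For (1), make $\calW$ primitive by adjoining $r$ exponents with zero coefficients. Then apply~\cite{BS08}, and collect any $p_i$ that are constant or proportional.

Now take a model of dimension $d'$, with affine functions $p'_0=1,p'_1,\dots$. Its arrangement is essential because $X$ contains no affine line. By~\eqref{E:units} and Lemma~\ref{L:curveunits}, we have $p'_i=c_ix^{w'_i}$ on $X$. By Lemma~\ref{L:short}(a), these expressions satisfy the multiplicative equations of the model on the whole torus.

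Suppose that the distinct monomials among the $x^{w'_i}$ were independent on $X$. Then the $c_ix^{w'_i}$ would also satisfy the linear relations among the $p'_i$ on the whole torus. So they would map the torus onto the model, and $X$ would be a torus of dimension $m$. This is false, as its units modulo scalars have rank $m+n$. Hence there is a minimal dependency, which has at least $l+m+2$ terms.

The ring $\calO(X)$ is graded by $\Z^{m+n}/\Z\calW$ and generated by the $x^{\pm w'_i}$. So the $w'_i$, which include $0$, meet at least $r+1$ classes. The minimal dependency lies in one class. The span $E$ of the $p'_i$ on $X$ therefore satisfies
\[
 d'+1\ \ge\ \dim E\ \ge\ (l+m+1)+r ,
\]
which proves (2).

Suppose that $r=0$ and $d'=l+m$. The minimal dependency has exactly $l+m+2$ terms, and they span $E$. By Lemma~\ref{L:short}(b) and (c), there is an $a$ such that $E=x^aV_n$ and every $w'_i$ lies in $a+\calW$. So the two embeddings of $X$ in $\P^{l+m}$ agree up to a projective transformation. Counting hyperplanes at infinity, every hyperplane of the model is a hyperplane of the Gale dual.

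Suppose that the $i$th hyperplane of the Gale dual is missing from the model. Rewrite the system as $n-1$ equations without $x^{w_i}$, defining $Z\supset X$, and one equation $x^{w_i}=g(x)$. The monomials $x^{w_j}$ with $j\ne i$ satisfy the same linear relations on $Z$ as on $X$. They therefore map $Z$ into the model, that is, into the image of $X$. It follows that $g$ has no zero on $Z$. But $g$ is a general combination of these monomials, which are not all proportional on $Z$, so it has a zero. This contradiction proves (3).
\end{proof}

\section{The geometry of generic weights}

\subsection{Generic and balanced weights}

Put $d=l+m$. Let $p_0=1,p_1,\dots,p_N$ be pairwise nonproportional and span the affine functions on $\C^d$. They embed $U=M_\calA$ in $G=(\C^\times)^N$. Degrees of subvarieties of $G$ are taken in $\P^N$.

Let $B$ be the $l\times N$ matrix with rows $\beta_1,\dots,\beta_l$. We assume that it is \emph{primitive}, meaning that $B\Z^N=\Z^l$. It defines a homomorphism $\pi\colon G\to S=(\C^\times)^l$ with connected kernel $T$, and we put
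\[
 X\ =\ U\cap T .
\]
Every fiber of $\pi|_U$ takes this form after the $p_i$ are scaled. The character lattice $M$ of $T$ is generated by the images $w_1,\dots,w_N$ of the unit vectors. Put $w_0=0$ and $\Delta=\operatorname{conv}(w_0,\dots,w_N)$. The equations of $X$ in $T$ form the Gale dual polynomial system.

For $v\in\R^N$ put $v_0=0$ and $|v|=\max|v_i|$. Let $\calP(v)$ be the partition of $\{0,\dots,N\}$ into the level sets of $v$. For any partition $\calP$, let $\Lambda_\calP\subset\Z^N$ consist of the vectors that are constant on its blocks, and let $G_\calP\subset G$ be the corresponding subtorus. Put $\iota(\calP)=[\Z^l:B\Lambda_\calP]$. Let $h$ be the largest absolute value of a maximal minor of $B$.

\begin{definition}
Let $C$ and $\kappa$ be positive integers. The weights $B$ are \emph{$C$-generic} if $\det(\beta_1,\dots,\beta_l,a_1,\dots,a_{N-l})\neq0$ for all linearly independent $a_1,\dots,a_{N-l}\in\Z^N$ with $|a_j|\le C$. They are \emph{$\kappa$-balanced} if
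\begin{enumerate}
\item[(i)] $\iota(\calP)\ge h/\kappa$ whenever $\calP$ has $l+1$ blocks,
\item[(ii)] $\iota(\calP)\le\kappa$ whenever $\calP$ has at least $l+2$ blocks, and
\item[(iii)] $|v|\ge h^{1/(m+n)}/\kappa$ for every nonzero integer vector $v\in\ker B$.
\end{enumerate}
\end{definition}

Condition (iii) is used only for curves. In Sections~2 and~3 we fix $\kappa$ and an upper bound $N_0$ for $N$. A quantity is \emph{bounded} if it is bounded in terms of $N_0$ and $\kappa$ alone, and $a\ll b$ means that $a/b$ is bounded. All weights are $\kappa$-balanced and $C$-generic, with $C$ sufficiently large in terms of $N_0$ and $\kappa$. We write $c_0\ge1$ for a large constant depending only on $N_0$.

By genericity, a subspace of dimension at most $l$ meets $\ker B$ trivially if it is defined by integer equations with coefficients of size at most $C$. This has three consequences.
\begin{itemize}
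\item If $0\ne v\in\ker B$, then $\calP(v)$ has at least $l+2$ blocks.
\item If in addition $v$ is integral, then $|v|>C$.
\item If $\calP$ has at least $l+1$ blocks, then $G_\calP\to S$ is surjective.
\end{itemize}
Suppose that $v\in\ker B$ is a primitive integer vector and $\calP(v)$ has exactly $l+2$ blocks. If $v_i\neq v_j$ and $\calP'$ is obtained by merging the blocks of $i$ and $j$, then $|v_i-v_j|=\iota(\calP')/\iota(\calP(v))$. Hence
\begin{equation}\label{E:long}
  h/\kappa^2\ \le\ |v_i-v_j|\ \ll\ h .
\end{equation}

The next lemma is a standard tropical argument made quantitative.

\begin{lemma}\label{L:finite}
Let $V\subset G$ be closed and irreducible of degree at most $C$. If $\dim V\le l$, then $\pi|_V$ is finite. If $\dim V\ge l$, then $\pi|_V$ is surjective and its fibers have dimension $\dim V-l$.
\end{lemma}

\begin{proof}
Let $\dim V\le l$. Take a punctured arc in $V$ whose image has a limit in $S$. The vector $v$ of orders of its coordinates lies in $\ker B$. Any $l+1$ coordinates satisfy a polynomial equation of degree at most $C$ on $V$, and two of its terms have the same order. So $v$ is orthogonal to a nonzero integer vector $a$ supported on these coordinates, with $|a|\le C$. The span of all such $a$ meets every coordinate subspace of dimension $l+1$, so it has dimension at least $N-l$. Thus $v=0$, and the arc has a limit in $V$. Hence $\pi|_V$ is proper, and so finite. The second statement follows by taking general linear sections of dimension $l$.
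\end{proof}

If $V$ is the nonempty intersection of $G$ with a linear space of dimension at least $l$, then
\begin{equation}\label{E:deg}
  h/\kappa\ \le\ \deg(V\cap T)\ \le\ c_0h .
\end{equation}
The upper bound follows from B\'ezout's theorem. Indeed $\deg T$ is the normalized volume of $\Delta$, and the maximal minors of $(w_1,\dots,w_N)$ are those of $B$ up to sign.

For the lower bound we may take a general linear section and assume that $\dim V=l$. Then $V\to S$ is finite and flat of degree $\deg(V\cap T)$. Choose $l$ of the $p_i$ as coordinates on $V$. Grouping $p_0,\dots,p_N$ by their lexicographically leading monomials gives a partition $\calP$ with $l+1$ blocks. The lexicographic valuation has ramification index $\iota(\calP)$ over $\C(S)$, so the degree is at least $\iota(\calP)\ge h/\kappa$.

\subsection{The boundary and the first cohomology}\label{S:boundary}

We recall the tropical compactifications of $U$ from~\cite{Te,LQ}. The tropical variety $\Trop U$ is a union of cones of the fan cut out by the hyperplanes $v_i=v_j$. For any unimodular fan subdividing these cones, the closure of $U$ in the toric variety is smooth and complete. Its boundary has simple normal crossings, and the forms $d\log p_i$ generate its logarithmic cotangent bundle. The stratum of a cone with $v$ in its relative interior is the quotient of the initial degeneration $\ini_vU$ by the torus of that cone. Since $U$ is linear, $\ini_vU$ is invariant under $G_{\calP(v)}$.

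Choose such a fan which is quasi-projective and has $\Trop U\cap\ker B$ as a subfan. It may be chosen to contain any given rational ray of this set. Let $\overline U$ be the union of the strata of this subfan. Then $\pi$ extends to $\overline U\to S$, which is proper by the valuative criterion. Each boundary stratum maps submersively to $S$, because $G_{\calP(v)}\to S$ is surjective.

So the critical locus of $\overline U\to S$ avoids the boundary. Being proper and affine over $S$, it is finite over $S$. Thus every fiber $X_c$ of $U\to S$ is an $m$-dimensional complete intersection with isolated singularities. It has a projective compactification $\overline X_c$ which is smooth along a normal crossing boundary. See~\cite{Es} for related statements and for a Lefschetz theorem under different hypotheses.

\begin{proposition}\label{P:lef}
Let $m\ge2$ and $k=\kappa!$. Every fiber $X_c$ is normal and irreducible. The sheaf $R^1(\pi|_U)_*\Q$ is locally constant with stalks $H^1(X_c,\Q)$, and $k\Z^l\subset\pi_1(S)$ acts trivially on it.
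\end{proposition}

\begin{proof}
Normality follows from Serre's criterion. Over a small ball in $S$, the family is topologically trivial outside good representatives of the singular points of the central fiber. These representatives are contractible, and each of their fibers is homotopy equivalent to a bouquet of $m$-spheres \cite[Chapter~5]{Lo}. So for $i<m$, restriction from the preimage of the ball to any of its fibers is an isomorphism on $H^i$. This gives local constancy for $i=0,1$. As $B$ is primitive, $\pi_1(U)\to\pi_1(S)$ is surjective, and so the fibers are connected.

We compute the monodromy on a smooth fiber $X_c$ with boundary $D=\bigcup D_j$. We claim that $H^1(X_c)$ injects into the cohomology of the punctured normal bundles of the open strata of the $D_j$. A class in the kernel has no residues, so it comes from $H^1(\overline X_c)$, and it then vanishes on each $D_j$. Its image in $H^1(D)$ has weight zero, and so vanishes by strictness, as $H^1(\overline X_c)$ is pure of weight one. Finally $H^1_c(X_c)=0$, since $X_c$ is smooth and affine of dimension at least two. So the class is zero.

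These punctured normal bundles are the fibers of $\ini_vU\to S$, for $v$ on the rays of the subfan. By (ii), every element of $k\Z^l$ lifts to a loop in $G_{\calP(v)}$. This group acts on $\ini_vU$, so the monodromy of that element on these fibers is trivial. The claim finishes the proof.
\end{proof}

For $m\ge2$ put $\widehat U=\{(y,s)\in U\times S\mid\pi(y)=s^k\}$. This is a connected abelian \'etale cover of $U$. Its fibers over $S$ are those of $U$, and we identify $X$ with the fiber $s=1$. Multiplying $s_j$ by a monomial in the $p_i$ gives a function $t_j$ such that $t_j^k$ is a monomial in the $p_i$ with exponents in $[0,k)$. We measure the degree of a regular function or form on $\widehat U$ as a polynomial in the $p_i^{\pm1}$ and the $t_j$.

\begin{corollary}\label{C:forms}
Let $m\ge2$. For every unit $u$ on $X$, the form $d\log u$ is the restriction of a regular $1$-form of bounded degree on $\widehat U$. No nontrivial character of $T$ is constant on $X$.
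\end{corollary}

\begin{proof}
The Leray spectral sequence gives an exact sequence
\[
 0\to H^1(S)\to H^1(\widehat U)\to H^1(X)\to H^2(S)\to H^2(\widehat U).
\]
The second statement follows from exactness at $H^1(\widehat U)$. The last map is injective, since by Lemma~\ref{L:finite} some smooth subvariety of $\widehat U$ is finite and surjective over $S$. So the class of $d\log u$ extends to $\widehat U$. By strictness of the Hodge filtration~\cite{De}, applied to the smooth locus of $X$, the form $d\log u$ itself extends to a logarithmic form on $\widehat U$.

Such a form is a sum of logarithmic eigenforms $t^e\theta$ for the deck group, where $0\le e_j<k$ and $\theta$ is regular on $U$. The poles of $\theta$ along the hyperplanes and at infinity have bounded order. So $\theta$ has bounded degree.
\end{proof}

\section{The converse of Gale duality}

The arrangement is \emph{irreducible} if any two of $p_0,\dots,p_N$ occur in a common minimal linear dependency. It is in \emph{general position} if any $d+1$ of them are independent, or equivalently if the coefficient matrix of the Gale dual system has no vanishing maximal minor. General position implies irreducibility. Primes denote the data of a second system.

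\begin{theorem}\label{T:main}
For all $N_0$ and $\kappa$ there is a $C$ with the following property. Let $X\subset M_\calA$ and $X'\subset M_{\calA'}$ be smooth master function complete intersections of dimension $m\ge1$, whose weights are primitive, $\kappa$-balanced, and $C$-generic. Suppose that $\calA$ and $\calA'$ are irreducible with at most $N_0$ hyperplanes, and are in general position if $m=1$. Then every birational map $\phi\colon X\dashrightarrow X'$ is the restriction of an isomorphism $\Phi\colon G\to G'$, given by scalar multiples of monomials, such that
\[
  \Phi(M_\calA)=M_{\calA'}\qquad\text{and}\qquad\Phi(T)=T' .
\]
In particular $(l,n)=(l',n')$. If $m\ge2$ and $\phi$ is an isomorphism, smoothness is not needed.
\end{theorem}

The theorem follows from Propositions~\ref{P:ext}, \ref{P:units}, and~\ref{P:curves}, the last two being applied to both $\phi$ and $\phi^{-1}$.

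\subsection{Extension to the hyperplane complement}

This step does not use smoothness. It applies Wronskians to unit equations, in the manner of Brownawell and Masser~\cite{BM}.

\begin{proposition}\label{P:ext}
The conclusion of Theorem~\ref{T:main} holds if $m\ge2$ and all $\phi^*p'_i$ and $(\phi^{-1})^*p_i$ are units. It also holds if $m=1$, these functions are scalar multiples of monomials, and no nontrivial character of $T$ or $T'$ is constant on $X$ or $X'$, respectively.
\end{proposition}

\begin{proof}
If $m=1$, put $\widehat U=U$. In both cases $d\log\phi^*p'_i$ is the restriction of a regular form $\eta_i$ of bounded degree on $\widehat U$. Lemma~\ref{L:finite}, applied to the image in $U$ of a zero set, shows that
\begin{equation}\label{E:dense}
 \text{a function of bounded degree on $\widehat U$ which vanishes on $X$ is zero.}
\end{equation}
For each set $J$ of $m-1$ coordinates, define a derivation $\partial=\partial_J$ by
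\[
 (\partial g)\,dy_1\wedge\dots\wedge dy_d\ =\ dg\wedge d\log p^{\beta_1}\wedge\dots\wedge d\log p^{\beta_l}\wedge dy_J .
\]
These derivations are tangent to the fibers, and they span the tangent spaces at smooth points. They raise degrees by a bounded amount, because the weights enter only as coefficients.

\emph{Extending the $p'_i$.} A given $p'_i$ occurs in a relation $\sum_{j\in I}a_jp'_j=1$ with nonzero coefficients and independent $p'_j$. By~\eqref{E:dense} for $X'$, the functions $u_j=a_j\phi^*p'_j$ are linearly independent over $\C$. By the Wronskian criterion, the vectors $(Du_j)_{j\in I}$ span $\C(X)^I$ as $D$ runs over the products of fewer than $|I|$ of the derivations. Each $Du_j/u_j$ is the restriction of a function of bounded degree.

Apply these operators to $\sum u_j=1$. Cramer's rule expresses $\phi^*p'_i$ as the restriction of a ratio $R_i$ of two functions of bounded degree. By~\eqref{E:dense}, the identity
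\begin{equation}\label{E:ode}
 \partial R_i/R_i\ =\ \eta_i(\partial)
\end{equation}
holds on $\widehat U$, and the $R_i$ satisfy all linear relations among the $p'_i$, where $R_0=1$.

A component of the divisor of $R_i$ would dominate $S$, by Lemma~\ref{L:finite}. Some $\partial$ would be generically transverse to it, and $\partial R_i/R_i$ would have a pole there, contradicting~\eqref{E:ode}. So the $R_i$ are units, and they define a morphism $R\colon\widehat U\to U'$ extending $\phi$. The closure of its image has bounded degree and contains $X'$, so $R$ is dominant by Lemma~\ref{L:finite}.

\emph{Descent to $U$.} Let $m\ge2$ and let $\beta'$ be a row of $B'$. By~\eqref{E:ode} and~\eqref{E:dense}, every $\partial$ kills $R^{\beta'}$. The fibers of $\widehat U\to S$ are reduced and irreducible, so $R^{\beta'}$ is a unit on $S$, that is, a scalar multiple of a character. A deck transformation $\sigma$ therefore multiplies it by a constant.

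Thus the image of $\sigma^*R/R\colon\widehat U\to G'$ lies in a fiber of $\pi'$. Its closure has bounded degree, so by Lemma~\ref{L:finite} it is a point $\zeta$. Since $R$ is dominant, $\zeta U'=U'$. Hence $\zeta$ multiplies each minimal dependency among the $p'_i$ by a scalar, and irreducibility gives $\zeta=1$. So $R$ descends to $U$.

\emph{Conclusion.} In the same way $\phi^{-1}$ extends to $U'\to U$, and the two maps are mutually inverse by~\eqref{E:dense}. The $p_i$ form a basis of the units of $U$ modulo scalars, and likewise for $U'$. So $R$ extends to an isomorphism $\Phi\colon G\to G'$. Finally $\Phi(T)=T'$, because $T$ and $T'$ are the smallest cosets of subtori containing $X$ and $X'$.
\end{proof}

\subsection{Birational maps preserve the boundary}

We first compare degrees by means of canonical forms. This does not require balanced weights.

\begin{lemma}\label{L:compare}
Let $X$ and $X'$ be smooth, with irreducible arrangements and $c_0$-generic weights, and let $\phi\colon X\dashrightarrow X'$ be birational. Then $\deg X'\le(3N_0^2)^m\deg X$, and for every prime divisor $E\subset X$,
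\[
  |\ord_E\phi^*p'_i|\cdot\deg E\ \le\ 3n\deg X .
\]
\end{lemma}

\begin{proof}
Let $J$ run over the complements in $\{0,\dots,N\}$ of the index sets of bases among $p_0,\dots,p_N$, so that $|J|=n$. Put $\theta=dy_1\wedge\dots\wedge dy_d/(p_1\dotsb p_N)$. The forms $\theta\prod_{i\in J}p_i$ are logarithmic on $\overline U$ and generate its log canonical bundle. Dividing $\theta$ by the invariant volume form of $S$ gives a nowhere vanishing $m$-form $\omega$ on $X$.

Let $Q\subset n\Delta$ be the convex hull of the points $\sum_{i\in J}w_i$. Along a boundary divisor of $\overline X$ where the $p_i$ have orders $v_i$, we get
\begin{equation}\label{E:omega}
  \ord\omega\ =\ -1-\min_{q\in Q}\langle v,q\rangle .
\end{equation}
So $x^a\omega$ is holomorphic on $\overline X$ for every interior lattice point $a$ of $Q$.

By irreducibility and basis exchange, $w_i\in Q-Q$. Hence the width of $Q$ in a lattice direction $v$ is at least $|v|>c_0$. The flatness theorem~\cite{KL} bounds the lattice width of a convex body without interior lattice points in terms of its dimension. So every translate of $\frac1{12}Q$ has an interior lattice point.

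Choose a lattice point $b\in\frac13w_i+\frac1{12}(Q-Q)$. Then $w_i=b+b+(w_i-2b)$ is a sum of three lattice vectors in $\frac12(Q-Q)$. Any lattice vector $\frac12(q-q')$ with $q,q'\in Q$ is a difference of two interior lattice points of $Q$: take the second one in the interior of $\frac12q'+\frac12Q$. So $p_i$ is a ratio of two holomorphic tricanonical forms on $\overline X$. The same holds for $p'_i$ on $\overline X'$, and hence for $\phi^*p'_i$ on $\overline X$, by birational invariance.

Let $H$ be the pullback to $\overline X$ of the hyperplane at infinity. If $g\omega^3$ is holomorphic, then $g\in H^0(\overline X,3nH)$ by~\eqref{E:omega} and the inclusion $Q\subset n\Delta$. So $\phi^*p'_i$ is a ratio of two sections of $3nH$. Intersecting their divisors with $H^{m-1}$ gives the second inequality. With a common denominator, $\phi$ is given by sections of $3nN'H$, which gives the first.
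\end{proof}

\begin{proposition}\label{P:units}
If $m\ge2$, then every $\phi^*p'_i$ is a unit on $X$.
\end{proposition}

\begin{proof}
Suppose that $E\subset X$ is a prime divisor with $v=(\ord_E\phi^*p'_i)_i\ne0$. Then $v$ lies in $\Trop U'\cap\ker B'$. By~\eqref{E:deg} and Lemma~\ref{L:compare} for $\phi$ and $\phi^{-1}$,
\begin{equation}\label{E:product}
  |v|\deg E\ \ll\ h\ \ll\ h' .
\end{equation}
If $\calP(v)$ has exactly $l'+2$ blocks, then $\deg E$ is bounded by~\eqref{E:long}. This contradicts Lemma~\ref{L:finite}, since $E$ has positive dimension and lies in a fiber of $\pi$.

So $\calP(v)$ has at least $l'+3$ blocks. Choose the fan for $U'$ to contain the ray through $v$. The center of $\ord_E$ on $\overline X'$ has its generic point in the stratum of this ray. If the center has codimension at least two, then $E$ is ruled, as is every exceptional divisor over a smooth variety~\cite{Ab}. Otherwise $E$ is birational to a component of this stratum. The identity component of $G'_{\calP(v)}\cap T'$ has dimension at least two, and its quotient by the one-parameter subgroup $v$ acts freely on that component. In either case a dense subset of $E$ is covered by rational curves.

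Let $\Gamma\subset E$ be a rational curve with $s$ punctures. At each puncture the orders of the $p_i$ form a nonzero integer vector in $\ker B$. Let $\calP$ be the partition into connected components of the matroid of the functions $p_i|_\Gamma$. Two indices $i,j$ in one block occur in a common minimal dependency on $\Gamma$.

By~\cite{BM}, if $t+1$ units on $\P^1$ minus $s$ points sum to zero and no proper subsum vanishes, then their ratios have degree at most $\binom t2s$. So $\deg(p_i/p_j)|_\Gamma\ll s$ for $i,j$ in one block. Averaging over the punctures, one of the order vectors lies within bounded distance of $\Lambda_\calP$. It therefore lies in a subspace defined by bounded integer equations, whose dimension is at most the number of blocks. By genericity, $\calP$ has at least $l+1$ blocks.

The set $V=\{z\in U\mid G_\calP z\subset U\}$ is the intersection of $G$ with a linear space. It contains $\Gamma$, since every linear relation on $\Gamma$ is a sum of relations within blocks. It is not all of $U$, since $\calA$ is irreducible. There are finitely many partitions, so $E$ lies in one such $V$. By Lemma~\ref{L:finite}, $\dim V=d-1$ and $E$ is a component of $V\cap T$.

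As $G_\calP$ acts on $V$ and surjects onto $S$, the map $V\to S$ is a fiber bundle with smooth fibers. As $V$ is connected, $G_\calP\cap T$ permutes the components of $V\cap T$ transitively, so they have equal degree. Their number is the index of the image of $H_1(V,\Z)$ in $\Z^l$. This index is $\iota(\calP')$, where $\calP'$ groups together the $p_i$ that are proportional on $V$. Since $\calP'$ has at least $d\ge l+2$ blocks, there are at most $\kappa$ components.

Now~\eqref{E:deg} gives $\deg E\ge h/\kappa^2$. By~\eqref{E:product}, $|v|$ is bounded, which contradicts $|v|>C$.
\end{proof}

\subsection{Curves}

For curves we use the classical principle that a function of low degree on a complete intersection comes from the ambient space.

\begin{proposition}\label{P:curves}
Let $m=1$, with both arrangements in general position. Then no nontrivial character of $T$ is constant on $X$, and every $\phi^*p'_i$ is a scalar multiple of a monomial.
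\end{proposition}

\begin{proof}
Put $\lambda=h^{1/(n+1)}$. The lattice $\ker B\cap\Z^N$ has covolume comparable to $h$. By (iii) and Minkowski's second theorem, all its successive minima are comparable to $\lambda$. In particular $\lambda\gg C$. Identify $M$ with $\Z^{n+1}$ using the dual of a reduced basis. Then
\[
 |\langle v,a\rangle|\ \ll\ |v|\,|a|/\lambda\qquad\text{for } v\in\ker B,\ a\in M,
\]
and $\Delta$ lies between two balls with radii comparable to $\lambda$.

\emph{Punctures.} Let $v$ be the primitive inner normal of a facet of $\Delta$, and let $F$ index the $w_i$ on this facet. Since $\calP(v)$ has at least $l+2$ blocks, $|F|=n+1$ and the other blocks are singletons. The differences of these $w_i$ generate a subgroup of index $\iota=\iota(\calP(v))\le\kappa$ in $v^\perp\cap M$.

By general position, the $n$ polynomials cut out $\iota$ reduced points on the corresponding orbit of the toric variety $Y$ of $\Delta$, and no points on smaller orbits. So they cut out the smooth compactification $\overline X$ in $Y$. The number of punctures is bounded, and $x^a$ has order $\langle v,a\rangle$ at those on this orbit. The facet normals span $\ker B$, which gives the first assertion.

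We claim that $\langle v,a\rangle\neq0$ for bounded $a\neq0$. Otherwise $\iota a=\sum_{i\in F}k_iw_i$ with integers $k_i$ of sum zero and some $k_j\ne0$. Replace $j$ in $F$ by an index outside $F$, and let $v'\in\ker B$ be primitive and constant on the new set. Then~\eqref{E:long} gives $h/\kappa^2\le\iota\,|\langle v',a\rangle|\ll h|a|/\lambda$. This is impossible when $\lambda$ is large.

\emph{Functions of low degree.} Let $H$ be the ample divisor of $\Delta$ on $Y$, and let $V_t$ be the space of Laurent polynomials supported in $t\Delta$. For rational $t<0$, the sheaf $\calO_Y(\lfloor tH\rfloor)$ has cohomology only in degree $n+1$ \cite[Theorem~9.3.5]{CLS}. So for rational $0\le t<1$, the Koszul complex shows that restriction
\[
 V_t\ \longrightarrow\ H^0(\overline X,\lfloor tH\rfloor)
\]
is bijective. The case $t=0$ shows that $X$ is irreducible.

Let $u$ be a nonconstant rational function on $\overline X$ with $\deg u<\dim V_{1/3}$, and note that $\dim V_{1/3}\gg\lambda^{n+1}$. The space $K=\{g\in V_{1/3}\mid ug\in V_{1/3}\}$ has codimension at most $\deg u$, so it is nonzero. Its nonzero elements express $u$ as quotients of Laurent polynomials. All these quotients agree on $T$, by injectivity for $t=2/3$. Write their common value as $P_1/P_0$ in lowest terms. Each $g\in K$ is then $qP_0$, with $qP_1\in V_{1/3}$.

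Let $a\ne0$ be a difference of two exponents that occur in $P_0$ or $P_1$. Newton polytopes add under multiplication, so $\dim K$ is at most the number of $b\in M$ with $b,b+a\in\frac13\Delta$. Hence the codimension of $K$ is at least the number of cosets of $\Z a$ in $M$ that meet $\frac13\Delta$. Each coset has $\ll\lambda/|a|$ points there, and so
\begin{equation}\label{E:gon}
  |a|\,\lambda^n\ \ll\ \deg u .
\end{equation}
In particular, every nonconstant function on $\overline X$ has degree $\gg\lambda^n$.

The coordinates $x_j$ have degree $\ll h/\lambda=\lambda^n$, by~\eqref{E:long}. So $\lambda^n$ is comparable to the gonality of $\overline X$, and the same holds for $X'$. Thus $u=\phi^*x'_j$ has degree $\ll\lambda^n$. By~\eqref{E:gon}, $u=P_1/P_0$ for coprime polynomials of bounded degree.

\emph{Counting zeros.} Suppose that $P_1$ has two different exponents, with difference $a$. By the claim, its terms have distinct orders at each puncture. Summing its orders over the punctures shows that it has at least $\deg x^a\gg\lambda^n$ zeros on $X$, counted with multiplicity.

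After clearing denominators, the derivation $\partial$ from the proof of Proposition~\ref{P:ext} is a polynomial vector field of bounded degree in $(x,y)$. The curve $X$ is a nonsingular trajectory of it. If a polynomial does not vanish identically on such a trajectory, the multiplicities of its zeros are bounded in terms of the degrees and the dimension~\cite{Ga}. So $P_1$ has $\gg\lambda^n$ distinct zeros on $X$.

The set $P_0=P_1=0$ has bounded degree and dimension at most $n-1$, and the equations of $X$ have degree $\ll\lambda$. By B\'ezout's theorem this set contains $\ll\lambda^{n-1}$ points of $X$. Hence $u$ has $\gg\lambda^n$ distinct zeros. But its zeros correspond to punctures of $X'$, whose number is bounded. This contradiction shows that $P_1$ has one term, and the same argument applies to $P_0$. Since $p'_i=(x')^{w'_i}$ on $X'$, the proposition follows.
\end{proof}

\section{Some consequences of the converse}

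We measure the density of a set of primitive $l\times N$ matrices by its proportion among the primitive matrices with entries in $[-R,R]$, as $R\to\infty$.

\begin{corollary}\label{C:density}
For each $N_0$ there is a set $\calG$ of primitive matrices, of density one in each size $l\times N$ with $l+2\le N\le N_0$, such that Theorem~\ref{T:main} holds with its conditions on the weights replaced by $B,B'\in\calG$.
\end{corollary}

\begin{proof}
Primitive matrices have positive density among all integer matrices of these sizes. Those that are not $C$-generic lie on finitely many hypersurfaces, and so have density zero. We check that the upper density of those that are not $\kappa$-balanced tends to zero as $\kappa\to\infty$.

Condition (i) fails only in shrinking conical neighborhoods of finitely many hypersurfaces. For (ii), the locus where $B|_{\Lambda_\calP}$ has rank less than $l$ has codimension at least two. By Ekedahl's sieve~\cite{Ek}, the matrices that reduce into this locus modulo some prime larger than $P$ have upper density tending to zero as $P\to\infty$. For each remaining prime $p$, the density of those with $p^e\mid\iota(\calP)$ tends to zero as $e\to\infty$.

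For (iii) we may assume that $h\ge\delta R^l$ for a small fixed $\delta>0$. Each kernel lattice then comes from $O_\delta(1)$ primitive matrices. By Schmidt's theorem~\cite{Sc}, there are $O(R^{lN})$ primitive sublattices of $\Z^N$ of rank $N-l$ and covolume $O(R^l)$, and their shapes equidistribute with respect to a finite measure. The lattices violating (iii) have shapes outside compact sets which exhaust the space of shapes as $\kappa\to\infty$. This completes the check.

Let $C(\kappa)\ge c_0$ be the constant of Theorem~\ref{T:main}, chosen nondecreasing, and put $c_1=(3N_0^2)^{N_0}c_0$. Let $\kappa(h)\le\sqrt h$ be a nondecreasing positive integer function tending to infinity. Let $\calG$ consist of the primitive $B$ which are $\kappa(h)$-balanced and $C(\kappa(c_1^2h^2))$-generic. If $\kappa(h)$ grows slowly enough, then $\calG$ has density one.

Suppose that $X$ and $X'$ are smooth and birational, with $B,B'\in\calG$ and $h\ge h'$. By~\eqref{E:deg} and Lemma~\ref{L:compare}, we have $\sqrt h\le\deg X\le c_1h'$. So both matrices are $\kappa(h)$-balanced and $C(\kappa(h))$-generic, and Theorem~\ref{T:main} applies.

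The same degree bound holds for an isomorphism of possibly singular $X$ and $X'$ with $m\ge2$. Indeed, each $p_i$ is a ratio of two of the forms $\omega\prod_{j\in J}p_j$. These are sections of the dualizing sheaf with logarithmic poles at infinity, a property preserved by isomorphisms. The last paragraph of the proof of Lemma~\ref{L:compare} then applies with $n$ in place of $3n$.
\end{proof}

\begin{corollary}\label{C:iff}
Consider a polynomial system with primitive support whose coefficient matrix has no vanishing maximal minor, and a system of master functions for an arrangement in general position. Suppose that both define smooth varieties of positive dimension. Suppose also that $\calG$ contains the weights of the master functions and a basis of the relations among the exponents. Then the two varieties are birational if and only if the systems are Gale dual, up to a projective change of coordinates and a reordering and scaling of the $p_i$.
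\end{corollary}

\begin{proof}
One direction is the theorem of~\cite{BS08}. For the other, apply Corollary~\ref{C:density} to the given master functions and the Gale dual of the polynomial system. For an arrangement in general position, the logarithmic $d$-forms on $M_\calA$ are the sections of $\calO_{\P^d}(n)$, and they define a Veronese embedding. An isomorphism between two such complements preserves these forms, and so it is a projective transformation.
\end{proof}

\begin{example}
Let $l=n=1$. For $b\in\Z^{m+3}$ with $\sum b_i=0$ and for $c\in\C^\times$, define $X_{b,c}$ in the torus of $\P^{m+2}$ by
\[
  z_0+\dots+z_{m+2}\ =\ 0,\qquad z_0^{b_0}\dotsb z_{m+2}^{b_{m+2}}\ =\ c .
\]
It is smooth unless $c=\prod b_i^{b_i}$. For weights in $\calG$, the smooth varieties $X_{b,c}$ and $X_{b',c'}$ are birational exactly when $(b',c')$ equals $(b,c)$ or $(-b,1/c)$, up to a permutation of the entries of $b$.
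\end{example}

Some condition on the weights is necessary, even for general coefficients. An irreducible hypersurface whose equation has degree one in some variable is rational, however many monomials it has.

\begin{thebibliography}{DKW}

\bibitem[Ab]{Ab} S.~Abhyankar, \emph{On the valuations centered in a local domain}, Amer. J. Math. \textbf{78} (1956).

\bibitem[Bi]{Bi} F.~Bihan, \emph{Descartes' rule of signs for polynomial systems}, arXiv:2610.06435.

\bibitem[BDF]{BDF} F.~Bihan, A.~Dickenstein, and J.~Forsg{\aa}rd, \emph{Sparse systems with high local multiplicity}, arXiv:2402.08410.

\bibitem[BS07]{BS07} F.~Bihan and F.~Sottile, \emph{New fewnomial upper bounds from Gale dual polynomial systems}, Mosc. Math. J. \textbf{7} (2007), 387--407.

\bibitem[BS08]{BS08} F.~Bihan and F.~Sottile, \emph{Gale duality for complete intersections}, Ann. Inst. Fourier \textbf{58} (2008); arXiv:0706.3745.

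\bibitem[BM]{BM} W.~D. Brownawell and D.~W. Masser, \emph{Vanishing sums in function fields}, Math. Proc. Cambridge Philos. Soc. \textbf{100} (1986), 427--434.

\bibitem[Ca]{Ca} G.~Castelnuovo, \emph{Sulle superficie algebriche che ammettono un sistema doppiamente infinito di sezioni piane riduttibili}, Rend. Accad. Lincei (5) \textbf{3} (1894).

\bibitem[CC]{CC} W.~Castryck and F.~Cools, \emph{Intrinsicness of the Newton polygon for smooth curves on $\P^1\times\P^1$}, arXiv:1304.4997.

\bibitem[CVZ]{CVZ} J.~Chen, S.~Vemulapalli, and L.~Zhang, \emph{Computing unit groups of curves}, arXiv:1808.02742.

\bibitem[CLS]{CLS} D.~Cox, J.~Little, and H.~Schenck, \emph{Toric varieties}, Amer. Math. Soc., 2011.

\bibitem[De]{De} P.~Deligne, \emph{Th\'eorie de Hodge II, III}, Publ. Math. IH\'ES \textbf{40} (1971) and \textbf{44} (1974).

\bibitem[DKW]{DKW} J.~Draisma, T.~Kahle, and F.~Wiersig, \emph{No short polynomials vanish on bounded rank matrices}, arXiv:2112.11764.

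\bibitem[Ek]{Ek} T.~Ekedahl, \emph{An infinite version of the Chinese remainder theorem}, Comment. Math. Univ. St. Paul. \textbf{40} (1991).

\bibitem[Es]{Es} A.~Esterov, \emph{Engineered complete intersections: slightly degenerate Bernstein--Kouchnirenko--Khovanskii}, arXiv:2401.12099.

\bibitem[Ga]{Ga} A.~Gabrielov, \emph{Multiplicity of a zero of an analytic function on a trajectory of a vector field}, The Arnoldfest, Fields Inst. Commun. \textbf{24}, Amer. Math. Soc., 1999.

\bibitem[GM]{GM} M.~Goresky and R.~MacPherson, \emph{Stratified Morse theory}, Springer, 1988.

\bibitem[KL]{KL} R.~Kannan and L.~Lov\'asz, \emph{Covering minima and lattice-point-free convex bodies}, Ann. of Math. \textbf{128} (1988).

\bibitem[KKS]{KKS} K.~Kaveh, A.~Khovanskii, and H.~Spink, \emph{Vector-valued Laurent polynomial equations, toric vector bundles and matroids}, arXiv:2507.09793.

\bibitem[Lo]{Lo} E.~Looijenga, \emph{Isolated singular points on complete intersections}, Cambridge Univ. Press, 1984.

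\bibitem[LQ]{LQ} M.~Luxton and Z.~Qu, \emph{Some results on tropical compactifications}, Trans. Amer. Math. Soc. \textbf{363} (2011).

\bibitem[RSS]{RSS} K.~Rusek, J.~Shakalli, and F.~Sottile, \emph{Dense fewnomials}, arXiv:1010.2962.

\bibitem[Sc]{Sc} W.~M. Schmidt, \emph{The distribution of sublattices of $\Z^m$}, Monatsh. Math. \textbf{125} (1998).

\bibitem[Te]{Te} J.~Tevelev, \emph{Compactifications of subvarieties of tori}, Amer. J. Math. \textbf{129} (2007).

\end{thebibliography}

\end{document}
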